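\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\barm}{\overline{M}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\Up}{\Upsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[C--projective compactness via geodesics]{C--Projective
  Compactness of quasi--K\"ahler Metrics via Geodesics and
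  Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a quasi--K\"ahler metric on the interior of a manifold with
  boundary, \v Cap and Gover characterized c--projective compactness
  both by an asymptotic form and by the boundary values of the scalar
  curvature. We give a short, self--contained proof of their theorem,
  in all signatures and without assuming integrability. It needs
  neither tractor calculus nor prolongation. A quantity conserved along
  geodesics extends the rescaled inverse metric to the boundary,
  Cramer's rule gives the leading term of the metric, and one identity
  shows that the asymptotic form is both necessary and sufficient. The
  proof also shows that the scalar curvature of a c--projectively
  compact metric never vanishes on the boundary, and that it is locally
  constant there exactly when the Nijenhuis tensor has asymptotically
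  tangential values.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $\barm$ be a manifold with boundary $\partial M$ and interior
$M$. A complete metric on $M$ cannot be continued to $\partial M$, but
a coarser structure underlying it often can, and one would like to
recognize the metrics for which this happens. For the conformal
structure this question leads to conformal compactness. For the
projective structure it leads to the projective compactness studied by
\v Cap and Gover in \cite{proj-comp,proj-comp2,scalar}.

On an almost complex manifold the projective structure is replaced by
an almost c--projective structure, see \cite{CEMN}. The corresponding
notion of c--projective compactness was introduced in \cite{CG}. It
applies to quasi--K\"ahler metrics, and covers the complete K\"ahler
metrics built from defining functions of strictly pseudoconvex
domains. The main result of \cite{CG} identifies the c--projectively
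compact metrics in two ways. Under natural assumptions on the boundary,
they are the metrics with a certain asymptotic form. They are also the
metrics for which the almost c--projective structure extends to the
boundary, the canonical connection does not, and the scalar curvature
has non--zero boundary values. The complete statement is contained in
Theorem \ref{main} below.

The proof in \cite{CG} develops a real tractor calculus, extends a
solution of the metricity equation by means of a prolongation
connection, and interprets scalar curvature as the determinant of a
tractor metric. Sufficiency of the asymptotic form comes from the
Koszul formula, and necessity from inverting the tractor metric and a
separate analysis along a geodesic transversal. Flood and Gover
\cite{FG} later approached c--projective compactifications through
degenerate solutions of the metricity equation, again using
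tractors. Recently, \v Cap and Gover \cite{b-calc} replaced tractors by
the $b$--tangent bundle in a different setting, that of real projective
compactness of order one.

In this article we prove the theorem by three elementary
observations. First, inserting the asymptotic form into the equation
$\nabla g=0$ gives the identity \eqref{key}. Solved for the connection
coefficients, this identity proves sufficiency (Proposition
\ref{suff}). Restricted to the boundary, it proves necessity
(Proposition \ref{nec}). Second, a rescaled inverse metric
$\si=u^{-1}g^{-1}$ gives constant length to a $(1,0)$--covector which
is parallel along a geodesic and annihilates its velocity. Following
geodesics from the boundary into the interior therefore extends $\si$
(Proposition \ref{ext}). The scalar curvature is polynomial in $\si$,
$u$ and their derivatives, so it extends too (Proposition
\ref{scal}). Third, $u$ is essentially the determinant of $\si$, so
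$u^2g$ is essentially its cofactor matrix. This forces the leading term
of $g$ (Proposition \ref{lead}). Beyond basic tensor calculus, we only
use smooth dependence of solutions of ordinary differential equations
on their data.

Several ingredients have precedents. The tensor $\si$ and its equation
are standard, see \cite{CEMN}, and the plan of extending $\si$ first
and then showing that $u$ is a defining function is that of
\cite{CG}. Recovering $u$ as a determinant is central to \cite{FG},
where non--degeneracy of the boundary is also obtained for non--zero
scalar curvature. Our conserved quantity is a relative of the quadratic
first integrals of c--projective geometry, see \cite{Topalov,CEMN}.
Kruglikov and Matveev \cite[Corollary 2]{KM} deduce regularity of
polynomial first integrals by reconstructing them along geodesics, and
Proposition \ref{ext} uses the same principle. No result of these
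articles is assumed below. We do not revisit the curvature asymptotics
derived in \cite{CG} after the main theorem.

\section{C--projective compactness and the asymptotic form}\label{2}

\subsection{Admissible metrics and c--projective changes}\label{2.1}
Throughout, $\barm$ has dimension $2m\geq 4$, $J$ is an almost complex
structure on $M$, and $g$ is a pseudo--Riemannian metric on $M$ which
is Hermitian for $J$. We assume that $g$ is \emph{admissible}: there is
a linear connection $\nabla$ with $\nabla g=0$ and $\nabla J=0$ whose
torsion $T$ is conjugate linear in both arguments. (These are the
quasi--K\"ahler metrics, but we work only with the definition just
given.) Then $T=-\frac14\cN$, where $\cN$ is the Nijenhuis tensor, so
$\nabla$ is unique. It is called the \emph{canonical connection}. Its
Ricci tensor is
$\Ric(\xi,\eta)=\operatorname{tr}(\zeta\mapsto R(\zeta,\xi)\eta)$, and
the \emph{scalar curvature} $S$ is the $g$--trace of $\Ric$.

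For a one--form $\Up$, let $\nabla+\Up$ denote the connection
$\nabla_\xi\eta+A(\xi,\eta)$, where
\begin{equation}\label{change}
A(\xi,\eta)=\Up(\xi)\eta-\Up(J\xi)J\eta+\Up(\eta)\xi-\Up(J\eta)J\xi .
\end{equation}
These connections preserve $J$, have torsion $T$, and make up the
\emph{almost c--projective structure} $[\nabla]$. For a positive
function $u$ on an open subset of $M$, we put
$\nabla^u:=\nabla+\frac{du}{2u}$.

An object defined over $U\cap M$, with $U\subset\barm$ open, will be
called \emph{regular} if it extends smoothly to $U$. The extension is
denoted by the same symbol. A \emph{defining function} is a regular
function $\rho$, positive in the interior, with $\rho=0$ and
$d\rho\neq0$ along the boundary. A regular tensor vanishing along the
boundary is $\rho$ times a regular tensor.

\begin{definition}
(1) The structure $[\nabla]$ \emph{extends} if near each boundary point
some connection $\nabla+\Up$ is regular.

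(2) The metric $g$ is \emph{c--projectively compact} if near each
boundary point $\nabla^\rho$ is regular for some defining function
$\rho$.

(3) The connection $\nabla$ is \emph{singular} if there is no boundary
point near which it is regular.
\end{definition}

Since $\nabla^{e^f\rho}=\nabla^\rho+\frac12df$, the condition in (2)
holds for all defining functions if it holds for one.

A tensor or density which is parallel for a regular connection is
itself regular, and it acquires no zeros on the boundary if it has none
in the interior. Indeed, along the lines of a local collar it solves a
linear ordinary differential equation with coefficients smooth up to
the boundary. In particular, $J$ is regular whenever $[\nabla]$
extends. Likewise, if $\nabla$ is regular near a boundary point, then
so are $g$ and $g^{-1}$, and some geodesic reaches the boundary in
finite time. Thus $\nabla$ is singular if $g$ is complete.

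\subsection{The boundary and the main theorem}\label{2.2}
Suppose that $J$ is regular. For a defining function $\rho$ put
$\theta=-d\rho\circ J$, and let $H\subset T\partial M$ be the common
kernel of $d\rho$ and $\theta$ along the boundary. The boundary is
\emph{non--degenerate} if $d\theta$ is non--degenerate on $H$, so that
$H$ is a contact distribution. We say that $\cN$ has
\emph{asymptotically tangential values} if $d\rho\circ\cN=0$ along
$\partial M$. The asymptotic form in question is
\begin{equation}\label{form}
g=C\,\frac{d\rho^2+\theta^2}{\rho^2}+\frac h\rho ,
\end{equation}
with a regular Hermitian form $h$, together with the boundary condition
\begin{equation}\label{bc}
h(\xi,J\zeta)=C\,d\theta(\xi,\zeta)\qquad
\text{for }x\in\partial M,\ \xi\in T_x\barm,\ \zeta\in H_x .
\end{equation}

\begin{thm}\label{main}
Let $g$ be an admissible metric on $(M,J)$, with canonical connection
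$\nabla$ and scalar curvature $S$.

(1) If $[\nabla]$ extends, then $S$ is regular. If in addition $\nabla$
is singular, then $g$ is c--projectively compact near each boundary
point at which $S\neq0$.

(2) If $g$ is c--projectively compact, then $[\nabla]$ extends,
$\nabla$ is singular, $S$ has no zeros on $\partial M$, and
$\partial M$ is non--degenerate. Moreover, $S|_{\partial M}$ is locally
constant if and only if $\cN$ has asymptotically tangential values.

(3) Suppose that $J$ is regular, $\partial M$ is non--degenerate, and
$\cN$ has asymptotically tangential values. Then the following are
equivalent.
\begin{itemize}
\item[(a)] The metric $g$ is c--projectively compact.
\item[(b)] The structure $[\nabla]$ extends, $\nabla$ is singular, and
  $S\neq0$ on a dense subset of $\partial M$.
\item[(c)] Near each boundary point, \eqref{form} and \eqref{bc} hold
  for some defining function $\rho$, constant $C\neq0$, and regular
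  Hermitian form $h$.
\end{itemize}
In this case any defining function can be used in (c), and
$S=-m(m+1)/C$ along the boundary.
\end{thm}

Parts (1) and (3) collect the results of Sections 2.6, 4.1 and 4.3--4.5
of \cite{CG}. Part (2) is a little stronger than what is proved there:
without assumptions on the boundary, \cite{CG} obtains $S\neq0$ on an
open dense subset of $\partial M$. All assertions are local, so we
shrink neighborhoods of boundary points without comment.

\subsection{Complex frames}\label{2.3}
We extend tensors complex multilinearly. Let $Z,W$ be vector fields of
type $(1,0)$. The assumption on the torsion says that $T(Z,\bar W)=0$
and that $T(Z,W)$ has type $(0,1)$. Since any $D\in[\nabla]$ preserves
types, we get
\begin{equation}\label{mixed}
D_Z\bar W=[Z,\bar W]^{0,1}.
\end{equation}
Thus derivatives of mixed type depend only on $J$, and are regular if
$J$ is.

Greek indices refer to a local frame $Z_1,\dots,Z_m$ of type $(1,0)$,
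which is taken to be regular when $J$ is. Barred indices refer to the
conjugate frame, and repeated indices are summed. We write
$f_\al=df(Z_\al)$, and $D_\al t_{\be\bar\ga}$ denotes a component of
the tensor $Dt$. For $D=\nabla^u$ and $v:=du/u$, formula \eqref{change}
becomes
\begin{equation}\label{A}
A(Z,W)=v(Z)W+v(W)Z,\qquad A(Z,\bar W)=A(\bar W,Z)=0 .
\end{equation}
Hence $\nabla g=0$ gives
$D_\al g_{\be\bar\ga}=-v_\al g_{\be\bar\ga}-v_\be g_{\al\bar\ga}$, that
is,
\begin{equation}\label{Dg}
D_\al(u\,g_{\be\bar\ga})=-u_\be\,g_{\al\bar\ga}.
\end{equation}

When $J$ is regular and a defining function $\rho$ is given, we choose
the frame near a boundary point so that, identically,
$$
\rho_1=1,\qquad \rho_2=\dots=\rho_m=0 .
$$
The indices $j,k$ run from $2$ to $m$, so the $Z_j$ and $\bar Z_j$ span
$H\otimes\mathbb C$ along the boundary. The alternation of $Dd\rho$ is
$-d\rho\circ T$. Therefore
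$\rho_{\al\bar\be}:=D_\al\rho_{\bar\be}=D_{\bar\be}\rho_\al$ is a
Hermitian matrix, and
\begin{equation}\label{n}
n_{\al\be}:=d\rho(T(Z_\al,Z_\be))=D_\be\rho_\al-D_\al\rho_\be .
\end{equation}
Both matrices are regular and independent of $D$, and $\cN$ has
asymptotically tangential values if and only if $n_{\al\be}=0$ along
$\partial M$. Finally, $d\theta$ is the alternation of $D\theta$ plus
$\theta\circ T$. As $\theta_\al=-i\rho_\al$ and
$\theta_{\bar\al}=i\rho_{\bar\al}$, this yields
\begin{equation}\label{dtheta}
d\theta(Z_\al,\bar Z_\be)=2i\rho_{\al\bar\be},\qquad
d\theta(Z_\al,Z_\be)=2i\,n_{\al\be}.
\end{equation}

\subsection{Sufficiency of the asymptotic form}\label{2.4}
The following identity will be used in both directions. For the
converse it is important to allow $C$ to be a function.

\begin{lemma}\label{identity}
Suppose that $J$ is regular and that \eqref{form} holds with a regular
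real function $C$ and a regular Hermitian form $h$. Put $D=\nabla^\rho$
and $E_{\al\bar\be}:=h_{\al\bar\be}+2C\rho_{\al\bar\be}$. Then, in the
interior,
\begin{equation}\label{key}
\rho_{\bar\ga}\,D_\al(2C\rho_\be)+\rho\,D_\al h_{\be\bar\ga}
=-\rho_\be E_{\al\bar\ga}.
\end{equation}
If $\cN$ has asymptotically tangential values, then \eqref{bc} is
equivalent to the vanishing of all $E_{\al\bar k}$ along $\partial M$.
\end{lemma}
\begin{proof}
In components, \eqref{form} reads
$\rho g_{\be\bar\ga}=2C\rho^{-1}\rho_\be\rho_{\bar\ga}+h_{\be\bar\ga}$.
Insert this into \eqref{Dg} with $u=\rho$, and multiply by $\rho$. The
term $-2C\rho^{-1}\rho_\al\rho_\be\rho_{\bar\ga}$ occurs on both sides,
and the remaining terms give \eqref{key}.

By \eqref{dtheta}, condition \eqref{bc} for
$(\xi,\zeta)=(Z_\al,\bar Z_k)$ says
$-ih_{\al\bar k}=2iC\rho_{\al\bar k}$, and for
$(\xi,\zeta)=(Z_\al,Z_k)$ it says $0=2iCn_{\al k}$. The other cases are
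the conjugates of these.
\end{proof}

\begin{prop}\label{suff}
Suppose that $J$ is regular, $\partial M$ is non--degenerate, and $\cN$
has asymptotically tangential values. If \eqref{form} and \eqref{bc}
hold with a constant $C\neq0$ and a regular Hermitian form $h$, then
$D=\nabla^\rho$ is regular.
\end{prop}
\begin{proof}
By \eqref{mixed} and conjugation, it suffices to show that
$D_{Z_\al}Z_\be=V^\ep Z_\ep$ is regular for fixed $\al$ and $\be$. Up
to regular terms, $D_\al(2C\rho_\be)$ equals $-2CV^1$, and
$D_\al h_{\be\bar\ga}$ equals $-V^\ep h_{\ep\bar\ga}$. Take \eqref{key}
for $\ga=1$, and take it for $\ga=k$ after division by $\rho$. Since
$E_{\al\bar k}/\rho$ is regular by Lemma \ref{identity}, the $m$
functions
$$
2CV^1+\rho V^\ep h_{\ep\bar1},\qquad
V^\ep h_{\ep\bar k}\quad(k=2,\dots,m)
$$
are regular. They arise from $(V^1,\dots,V^m)$ by applying a regular
matrix. Along the boundary this matrix is block triangular, with
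diagonal blocks $2C$ and $(h_{j\bar k})=-2C(\rho_{j\bar k})$. The
latter is invertible by \eqref{dtheta} and non--degeneracy. So the
inverse matrix is regular, and hence so are the $V^\ep$.
\end{proof}

\section{The metricity equation along geodesics}\label{3}

\subsection{Volume densities}\label{3.1}
We now assume only that $[\nabla]$ extends. The first step is to find a
candidate for a defining function.

\begin{lemma}\label{volume}
Suppose that $[\nabla]$ extends. Then each boundary point has a
neighborhood $U$ with a positive function $u$ on $U\cap M$ for which
$\nabla^u$ is regular. For any such $u$, the function
$u^{m+1}\det(g_{\al\bar\be})$ is regular and nowhere zero, also on the
boundary.
\end{lemma}
\begin{proof}
The endomorphism $A(\xi,\cdot)$ in \eqref{change} has trace
$(2m+2)\Up(\xi)$. So adding $\Up$ to a connection changes the
derivative of a volume density $\nu$ by $-(2m+2)\Up\otimes\nu$. In
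particular, $\nabla+\Up$ preserves $u^{m+1}\vol_g$ if and only if
$\Up=\frac{du}{2u}$.

Choose a smooth positive density $\nu$ on $U$ and define $u$ by
$\nu=u^{m+1}\vol_g$. By adding a regular one--form to a regular
connection in $[\nabla]$, we can make $\nu$ parallel. The resulting
regular connection must be $\nabla^u$. Conversely, if $\nabla^u$ is
regular, then the parallel density $u^{m+1}\vol_g$ is regular and
nowhere zero. This proves the last claim, since $\vol_g$ is
$|\det(g_{\al\bar\be})|$ times a smooth positive density on $U$
determined by the frame.
\end{proof}

\subsection{A conserved quantity}\label{3.2}
Let $u$ be any function as in Lemma \ref{volume}, and put
$$
D:=\nabla^u,\qquad \si:=u^{-1}g^{-1},\qquad \la:=u^{-2}\grad_g u .
$$
Since $\si$ is the inverse of $ug$, equation \eqref{Dg} and its
conjugate turn into the \emph{metricity equation}
\begin{equation}\label{met}
D_\al\si^{\be\bar\ga}=\delta_\al^\be\la^{\bar\ga},\qquad
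D_{\bar\al}\si^{\be\bar\ga}=\delta_{\bar\al}^{\bar\ga}\la^\be .
\end{equation}
Moreover, $\det(\si^{\al\bar\be})=u^{-m}/\det(g_{\al\bar\be})$, so
Lemma \ref{volume} shows that
\begin{equation}\label{det}
u=a\det(\si^{\al\bar\be})
\end{equation}
for a regular function $a$ without zeros.

\begin{prop}\label{ext}
If $D=\nabla^u$ is regular, then so are $\si$, $\la$ and $u$.
\end{prop}
\begin{proof}
By \eqref{det} and the trace of \eqref{met}, it suffices to treat
$\si$. Let $\xi$ be a real tangent vector and $\ph$ a covector of type
$(1,0)$. Then \eqref{met} gives
$$
(D_\xi\si)(\ph,\bar\ph)=2\Re\big(\ph(\xi)\,\overline{\ph(\la)}\big).
$$
Now let $c$ be a geodesic of $D$ in the interior, and let $\ph$ be
$D$--parallel along $c$. Then $\ph(\dot c)$ is constant. If this
constant is zero, then the formula shows that
\emph{$\si(\ph,\bar\ph)$ is constant along $c$}.

Fix $x\in\partial M$ and a defining function $\rho$. Let $\ph$ be a
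regular $(1,0)$--form whose value at $x$ is not a complex multiple of
$d\rho+i\theta$. Near $x$, the real vectors annihilated by $\ph$ form a
$J$--invariant subbundle of corank two. Its fiber at $x$ differs from
$H_x$, and hence is not contained in $T_x\partial M$. So there is a
regular real vector field $\xi$ with $\ph(\xi)=0$ and $d\rho(\xi)>0$
near $x$.

Let $c_y$ be the $D$--geodesic with $c_y(0)=y$ and
$\dot c_y(0)=\xi(y)$, and let $\ph_y(t)$ be the parallel transport of
$\ph(y)$ along it. Extending the data across the boundary in a chart,
we find $t_0>0$ and a neighborhood $U'$ of $x$ in $\barm$ such that
$c_y(t)$ and $\ph_y(t)$ are smooth on $U'\times[0,t_0]$, with
$d\rho(\dot c_y(t))>0$. In particular, $c_y(t)\in M$ for
$0<t\leq t_0$. For $y\in U'\cap M$, the conservation law gives
$$
\si(\ph,\bar\ph)(y)=
\si_{c_y(t_0)}\big(\ph_y(t_0),\overline{\ph_y(t_0)}\big).
$$
The right hand side is smooth for all $y\in U'$, because it evaluates
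$\si$ only at interior points. Thus $\si(\ph,\bar\ph)$ is regular.

As $m\geq2$, the permitted values $\ph(x)$ are dense among the
$(1,0)$--covectors at $x$, so no non--zero Hermitian form vanishes on
all of them. Hence we can choose $m^2$ permitted forms $\ph$ for which
the evaluations $s\mapsto s(\ph,\bar\ph)$ are linear coordinates on the
space of Hermitian forms at $x$, and therefore near $x$. All
coordinates of $\si$ are regular, which completes the proof.
\end{proof}

\section{Scalar curvature and c--projectively compact metrics}\label{4}

\subsection{A formula for the scalar curvature}\label{4.1}
We keep the notation of Section \ref{3.2}, and express $S$ in terms of
the quantities just extended.

\begin{prop}\label{scal}
If $D=\nabla^u$ is regular, then
\begin{equation}\label{S}
S=-m(m+1)\,du(\la)+uF
\end{equation}
for a regular function $F$. In particular, $S$ is regular.
\end{prop}
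\begin{proof}
For the difference tensor $A$ of $D$ and $\nabla$, we have
\begin{align*}
(R^D-R)(\xi,\eta)\zeta={}&(\nabla_\xi A)(\eta,\zeta)
-(\nabla_\eta A)(\xi,\zeta)+A(T(\xi,\eta),\zeta)\\
&+A(\xi,A(\eta,\zeta))-A(\eta,A(\xi,\zeta)).
\end{align*}
Take $(\xi,\eta,\zeta)=(Z_\ga,\bar Z_\be,Z_\al)$. By \eqref{A} and
$T(Z_\ga,\bar Z_\be)=0$, only the second term survives. By
\eqref{mixed}, it equals
$-(D_{\bar\be}v_\ga)Z_\al-(D_{\bar\be}v_\al)Z_\ga$, where $v=du/u$.
Both curvatures preserve types, so the Ricci contraction is the trace
over $\ga$, and
$$
\Ric_{\bar\be\al}=\Ric^D_{\bar\be\al}+(m+1)D_{\bar\be}v_\al .
$$
Next, differentiating $\la^{\bar\be}=\si^{\al\bar\be}v_\al$ and using
\eqref{met}, we get
$$
u\,\si^{\al\bar\be}D_{\bar\be}v_\al
=u\,D_{\bar\be}\la^{\bar\be}-m\,\la^\al u_\al .
$$
Since $S=2\Re(u\si^{\al\bar\be}\Ric_{\bar\be\al})$, formula \eqref{S}
holds with
$$
F=2\Re\big(\si^{\al\bar\be}\Ric^D_{\bar\be\al}
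+(m+1)D_{\bar\be}\la^{\bar\be}\big).
$$
All terms are regular by Proposition \ref{ext}.
\end{proof}

\begin{cor}\label{nonzero}
Suppose that $[\nabla]$ extends and $\nabla$ is singular. If
$x\in\partial M$ and $S(x)\neq0$, then $g$ is c--projectively compact
near $x$.
\end{cor}
\begin{proof}
Choose $u$ near $x$ as in Lemma \ref{volume}. It is regular by
Proposition \ref{ext}. If $u$ were non--zero at a boundary point, then
$\nabla=\nabla^u-\frac{du}{2u}$ would be regular near that point. So
$u$ vanishes along the boundary, and \eqref{S} shows that
$du(x)\neq0$. Thus $u$ is a defining function near $x$, and $\nabla^u$
is regular.
\end{proof}

\subsection{The leading term of the metric}\label{4.2}
For a c--projectively compact metric, the above results apply with $u$
equal to any defining function. The leading term of $g$ is then a
matter of linear algebra.

\begin{prop}\label{lead}
Let $g$ be c--projectively compact. Then $S$ has no zeros on
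$\partial M$. If $\rho$ is any defining function and $C$ is any regular
real function with boundary value $-m(m+1)/S$, then \eqref{form} holds
with a regular Hermitian form $h$.
\end{prop}
\begin{proof}
Take $u=\rho$ and consider $K:=\rho^2g=\rho\,\si^{-1}$. By \eqref{det}
and Cramer's rule, $(K_{\al\bar\be})$ is $a$ times the cofactor matrix
of $(\si^{\al\bar\be})$. Hence $K$ is regular. Along the boundary
$(\si^{\al\bar\be})$ has determinant zero, so its cofactor matrix has
rank at most one, and $K$ has real rank at most two.

On the other hand, $K(\la,\cdot)=d\rho$ by the definition of $\la$, and
hence $K(J\la,\cdot)=\theta$. Since $\la$ is regular, these equations
also hold along the boundary. There, the Hermitian form $K$ thus has
image spanned by $d\rho$ and $\theta$, so
$$
K=C_0(d\rho^2+\theta^2)\qquad\text{and}\qquad C_0\,d\rho(\la)=1
$$
for a function $C_0$ on $\partial M$. Now \eqref{S} gives
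$C_0S=-m(m+1)$. This shows that $S\neq0$ on $\partial M$, and that
$K-C(d\rho^2+\theta^2)$ vanishes there. Its quotient by $\rho$ is the
required form $h$.
\end{proof}

\subsection{The boundary condition}\label{4.3}
It remains to read \eqref{key} in the opposite direction.

\begin{prop}\label{nec}
Let $g$ be c--projectively compact. Then $\partial M$ is
non--degenerate, and $S|_{\partial M}$ is locally constant if and only
if $\cN$ has asymptotically tangential values. In that case, for any
defining function, \eqref{form} and \eqref{bc} hold near each
$x\in\partial M$ with the constant $C=-m(m+1)/S(x)$.
\end{prop}
\begin{proof}
Take $\rho$, $C$ and $h$ as in Proposition \ref{lead}. Since
$D=\nabla^\rho$ is regular, we can restrict \eqref{key} to the
boundary, where it becomes
$$
\rho_{\bar\ga}\,D_\al(2C\rho_\be)=-\rho_\be E_{\al\bar\ga}.
$$
For $\be=1$ and $\ga=k$ this gives $E_{\al\bar k}=0$. As $E$ is
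Hermitian, it follows that $E_{\al\bar1}=E_{1\bar1}\rho_\al$. The case
$\ga=1$ now shows that $D_\al(2C\rho_\be)=-E_{1\bar1}\rho_\al\rho_\be$
is symmetric. By \eqref{n}, this means
$Cn_{\al\be}=C_\al\rho_\be-C_\be\rho_\al$. Since $C$ has no zeros on
the boundary, we have obtained
\begin{equation}\label{bdry}
E_{\al\bar k}=0,\qquad n_{jk}=0,\qquad n_{j1}=C_j/C
\qquad\text{along }\partial M.
\end{equation}

Multiply the first row of $(g_{\al\bar\be})$ by $\rho^2$ and the other
rows by $\rho$. By \eqref{form}, the resulting matrix is regular, and
its first row is $(2C,0,\dots,0)$ along the boundary. So
$\rho^{m+1}\det(g_{\al\bar\be})$ has boundary value
$2C\det(h_{j\bar k})$, which is non--zero by Lemma \ref{volume}. By
\eqref{bdry}, the matrix $(\rho_{j\bar k})=-\frac1{2C}(h_{j\bar k})$ is
therefore invertible along $\partial M$. Together with $n_{jk}=0$ and
\eqref{dtheta}, this shows that $\partial M$ is non--degenerate.

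Again by \eqref{bdry}, $\cN$ has asymptotically tangential values if
and only if $dC$ vanishes on $H$. Sections of the contact distribution
$H$ and their brackets span $T\partial M$. So this holds if and only if
$C|_{\partial M}$, or equivalently $S|_{\partial M}$, is locally
constant. In that case Proposition \ref{lead} allows us to take $C$
constant near $x$, and \eqref{bc} follows from \eqref{bdry} and Lemma
\ref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemma \ref{volume}, Proposition \ref{scal} and
Corollary \ref{nonzero}.

In part (2), $[\nabla]$ extends by definition. The difference tensor of
$\nabla^\rho$ and $\nabla$ has trace $(m+1)d\rho/\rho$, which is
unbounded near every boundary point, so $\nabla$ is singular. The other
claims are contained in Propositions \ref{lead} and \ref{nec}.

In part (3), Proposition \ref{suff} shows that (c) implies (a).
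Proposition \ref{nec} shows that (a) implies (c) for any defining
function. It also gives the value of $C$, which is determined by the
boundary value of $\rho^2g$. By part (2), (a) implies (b). Finally,
assume (b). By part (1), $g$ is c--projectively compact near the points
of a dense subset of $\partial M$. By part (2), the differential of
$S|_{\partial M}$ vanishes at these points, and hence everywhere. So
$S|_{\partial M}$ is locally constant. Being non--zero on a dense set,
it has no zeros, and part (1) gives (a).
\end{proof}

\begin{remark}
The constants can be checked on the unit ball in $\mathbb C^m$, with
$u=1-|z|^2$ and
$g_{\al\bar\be}=-\partial_\al\partial_{\bar\be}\log u$. Here $\nabla^u$
is the standard flat connection. In the coordinate frame,
$\si^{\al\bar\be}=\delta^{\al\be}-z^\al\bar z^\be$ has determinant $u$,
and $\la^\al=-z^\al$. Formula \eqref{S} gives $S=-2m(m+1)$, in
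agreement with $C=\frac12$.
\end{remark}

\end{document}
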